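\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\br}{\bar\rho}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ev}{\mathbf{e}}

\title{A Short Proof of Stability for the Gravity Driven\\ Navier--Stokes--Korteweg Model in Two Dimensions}
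\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang--Li--Zhang proved that a Rayleigh--Taylor equilibrium of the two-dimensional incompressible Navier--Stokes--Korteweg equations, in a horizontally periodic slab with Navier boundary condition, is algebraically stable when the capillarity coefficient exceeds a threshold $\kappa_{\rm C}$. We give a short, self-contained proof of their theorem, with the same hypotheses and all of their decay rates. In Lagrangian coordinates the capillary force is exactly linear modulo a gradient, and all remaining nonlinear terms are controlled in a single time-weighted norm. The global solution is therefore obtained from one linear estimate and the contraction principle. One further energy identity gives the fastest decay rates.
\end{abstract}

\section{Introduction}

Gravity tends to overturn a fluid whose density increases with height. This is the Rayleigh--Taylor (RT) instability. For fluids with internal capillarity, Bresch--Desjardins--Gisclon--Sart \cite{BDGS} found that capillarity lowers the linear growth rate, and Li--Zhang \cite{LZ} showed that it gives linear stability above a threshold. Jiang--Li--Zhang \cite{JLZ} then proved nonlinear stability in two dimensions. Their theorem is the subject of this paper.

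The proof in \cite{JLZ} adapts the energy method of Jiang--Jiang--Zhao \cite{JJZ} for the magnetic RT problem with a constant horizontal field. It combines nonlinear tangential, temporal and curl estimates with a trace inequality and a time-weighted bootstrap, and it relies on a local existence result whose proof is omitted. Later, Jiang--Zhang--Zhang \cite{JZZ} treated three dimensions in Eulerian coordinates. They require smoother data and additional boundary conditions, among them $\br''|_{\pa\Omega}=0$, so their result does not contain that of \cite{JLZ}. For related work see \cite{JLW} on the large capillarity limit and \cite{CHZ} on sheared magnetic fields.

Our aim is to prove the stability theorem of \cite{JLZ} in full, including existence and uniqueness, by a simpler method. We first recall the problem.

\subsection{Mathematical formulation for the capillary RT problem}

Let $\Omega:=2\pi L\mathbb{T}\times(0,h)$, where $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, and let $\mu,\kappa,g$ be positive constants. The density $\rho$, velocity $v$ and pressure $P$ satisfy
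\begin{equation}\label{NSK}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\quad \dv v=0,\\
\rho(v_t+v\cdot\nabla v)+\nabla P-\mu\Delta v=\kappa\rho\nabla\Delta\rho-\rho g\ev^2,\\
(v_2,\pa_2v_1)|_{\pa\Omega}=0.
\end{cases}
\end{equation}
We perturb a rest state $(\br(x_2),0)$ with
\begin{equation}\label{profile}
\br\in C^5[0,h],\qquad \inf\br>0,\qquad \inf|\br'|>0.
\end{equation}
The RT case is $\br'>0$. The stability condition is
\begin{equation}\label{threshold}
\kappa>\kappa_{\rm C}:=\sup_w\frac{g\int\br'w_2^2}{\int|\br'\nabla w_2|^2}.
\end{equation}
Here $\int$ is the integral over $\Omega$, and the supremum runs over $w\in H^1(\Omega)$ with $\dv w=0$, $w_2|_{\pa\Omega}=0$ and $w_2\not\equiv0$.

\subsection{Reformulation in Lagrangian coordinates}

Let $\zeta=y+\eta$ be the volume-preserving flow map, with particles labelled so that $\rho\circ\zeta=\br(y_2)$. From now on $\br$ without an argument means $\br(y_2)$. Set
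\begin{equation}\label{cof}
\cA:=\begin{pmatrix}1+\pa_2\eta_2&-\pa_1\eta_2\\-\pa_2\eta_1&1+\pa_1\eta_1\end{pmatrix},\qquad a:=\cA^\top\cA,
\end{equation}
so that $\cA=(\nabla\zeta)^{-\top}$ when $\det\nabla\zeta=1$. Summing over repeated indices, put $(\nabla_\cA f)_i:=\cA_{ik}\pa_kf$, $\dv_\cA w:=\cA_{ik}\pa_kw_i$ and $\Delta_\cA:=\dv_\cA\nabla_\cA$. Since $\pa_k\cA_{ik}=0$, we have $\Delta_\cA f=\pa_k(a_{kl}\pa_lf)$. The transformed capillary RT (TCRT) problem of \cite{JLZ} is
\begin{equation}\label{TCRT}
\begin{cases}
\eta_t=u,\quad \dv_\cA u=0,\\
\br u_t+\nabla_\cA q-\mu\Delta_\cA u=\kappa K^\eta+G^\eta\ev^2,\\
(\eta_2,\pa_2\eta_1,u_2,\pa_2u_1)|_{\pa\Omega}=0,\quad (\eta,u)|_{t=0}=(\eta^0,u^0),
\end{cases}
\end{equation}
where $G^\eta:=g(\br(\zeta_2)-\br)$ and
\[
K^\eta:=\dv_\cA\big(\nabla_\cA\br(\zeta_2)\otimes\nabla_\cA\br(\zeta_2)-\nabla_\cA\br\otimes\nabla_\cA\br\big).
\]

In \cite{JLZ} the term $K^\eta$ is expanded and its nonlinear remainder is estimated term by term. The next lemma makes this unnecessary. It uses the classical equivalence of the stress $-\nabla\rho\otimes\nabla\rho$ with a magnetic stress in the plane. For magnetohydrodynamics, this stress was turned into a linear Lagrangian force by Lin--Xu--Zhang \cite{LXZ}. We write $w^\perp:=(-w_2,w_1)^\top$ and
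\[
m:=\kappa|\br'|^2 .
\]

\begin{lem}\label{lem:force}
Let $\eta\in H^3(\Omega)$, $\det\nabla\zeta=1$ and $0\le\zeta_2\le h$. Then
\[
\kappa K^\eta+G^\eta\ev^2=m\pa_1^2\eta+g\br'\eta_2(\ev^2+\pa_1\eta^\perp)+\nabla_\cA\Pi,
\]
where
\begin{equation}\label{Pi}
\Pi:=\kappa|\br'(\zeta_2)|^2-m|\pa_1\zeta|^2+g\int_0^{\eta_2}(\br(y_2+z)-\br(y_2))\dd z.
\end{equation}
\end{lem}

\begin{proof}
We use $\nabla_\cA\zeta_2=\ev^2$, $\nabla_\cA y_2=\pa_1\zeta^\perp$ and $\cA^\top\pa_1\zeta=\ev^1$. The first tensor in $K^\eta$ is $|\br'(\zeta_2)|^2\ev^2\otimes\ev^2$, and it contributes $\nabla_\cA|\br'(\zeta_2)|^2$. With $b:=\br'\pa_1\zeta$, the second tensor is $b^\perp\otimes b^\perp=|b|^2\mathbb{I}-b\otimes b$, and
\[
\dv_\cA(b\otimes b)=\pa_k(\cA_{jk}b_j\,b)=\pa_1(\br'b)=|\br'|^2\pa_1^2\eta.
\]
Finally, the integral in \eqref{Pi} equals $\int_{y_2}^{\zeta_2}\br(z)\dd z-\br\,(\zeta_2-y_2)$. Its $\cA$-gradient is therefore $(\br(\zeta_2)-\br)\ev^2-\br'\eta_2\pa_1\zeta^\perp$.
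\end{proof}

Let $p$ be $q-\Pi$ minus its mean over $\Omega$, and define
\begin{align*}
\cL\eta&:=\br\eta_{tt}-\mu\Delta\eta_t-m\pa_1^2\eta-g\br'\eta_2\ev^2,\\
\cN(\eta,p)&:=\mu(\Delta_\cA-\Delta)\eta_t-(\nabla_\cA-\nabla)p+\cR,\qquad \cR:=g\br'\eta_2\pa_1\eta^\perp,\\
d(\eta)&:=\pa_1\eta_2\pa_2\eta_1-\pa_1\eta_1\pa_2\eta_2.
\end{align*}
We have $\det\nabla\zeta=1+\dv\eta-d(\eta)$ and $\pa_t\det\nabla\zeta=\dv_\cA u$. Hence the equations in \eqref{TCRT}, together with $\det\nabla\zeta=1$, are equivalent to
\begin{equation}\label{poly}
\cL\eta+\nabla p=\cN(\eta,p),\qquad \dv\eta=d(\eta).
\end{equation}
With $\cA$ given by \eqref{cof}, this system is polynomial in the unknowns. The boundary conditions on $\eta$ imply
\begin{equation}\label{bdry}
\cA_{12}=a_{12}=a_{21}=0\quad\text{on }\pa\Omega.
\end{equation}

\section{Main result and its proof strategy}

We use the following notation.
\begin{enumerate}
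\item[(1)] $\jt:=1+t$, $H^k:=H^k(\Omega)$, $\|\cdot\|_k:=\|\cdot\|_{H^k}$ and $\|f\|_{\underline l,k}^2:=\sum_{i\le l}\|\pa_1^if\|_k^2$. Also $\curl w:=\pa_1w_2-\pa_2w_1$, $[D,b]f:=D(bf)-bDf$ and $L^2_TH^k:=L^2(0,T;H^k)$.
\item[(2)] The constants $c$, $C$ and those implicit in $\lesssim$ and $\simeq$ are positive and depend only on $\br,\mu,\kappa,g,\Omega$.
\item[(3)] $\underline H^k$ is the space of functions in $H^k$ with zero mean. Further,
\[
\cH^1:=\Big\{w\in H^1~\Big|~w_2|_{\pa\Omega}=0,\ \int\br w_1=0\Big\},\qquad
\cH^k:=\{w\in\cH^1\cap H^k~|~\pa_2w_1|_{\pa\Omega}=0\}
\]
for $k=2,3$, and $\cH^k_\sigma$ is the divergence-free subspace of $\cH^k$.
\item[(4)] The functionals of \cite{JLZ} are
\begin{align*}
\cE&:=\|\eta\|_3^2+\|u\|_2^2+\|u_t\|_0^2+\|q\|_1^2,\\
\cD&:=\|\pa_1\eta_1\|_2^2+\|\eta_2\|_3^2+\|u\|_3^2+\|u_t\|_1^2+\|q\|_2^2,\\
\mathfrak E&:=\jt\|\pa_2^2(\pa_1\eta_1,\pa_2\eta_2)\|_0^2+\jt^2\big(\|\pa_2(\pa_1\eta_1,\pa_2\eta_2)\|_{\underline1,0}^2+\|u\|_2^2+\|q\|_1^2\big)\\
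&\qquad+\jt^3\big(\|(\pa_2\eta_2,\pa_1\eta)\|_{\underline2,0}^2+\|(\eta_2,u_t)\|_0^2\big),\\
\mathfrak D&:=\jt\big(\|\pa_2(\pa_1\eta_1,\pa_2\eta_2)\|_{\underline1,0}^2+\|u\|_{\underline1,2}^2+\|q\|_{\underline1,1}^2\big)\\
&\qquad+\jt^2\big(\|\eta_2\|_0^2+\|(\pa_2\eta_2,\pa_1\eta)\|_{\underline2,0}^2+\|u\|_1^2\big)+\jt^3\big(\|\pa_1u\|_{\underline1,1}^2+\|u_t\|_1^2\big).
\end{align*}
\end{enumerate}

\begin{thm}[Stability]\label{thm}
Assume \eqref{profile} and \eqref{threshold}. There is $\delta>0$ with the following property. Suppose that $(\eta^0,u^0)\in\cH^3\times\cH^2$ satisfies
\[
\det(\mathbb I+\nabla\eta^0)=1,\qquad \dv_{\cA^0}u^0=0,\qquad \varepsilon:=\|(\nabla\eta^0,u^0)\|_2\le\delta,
\]
where $\cA^0$ is \eqref{cof} evaluated at $\eta^0$. Then \eqref{TCRT} has a unique global solution such that $\det\nabla\zeta=1$, $0\le\zeta_2\le h$, and
\begin{gather*}
\eta\in C^0([0,\infty),\cH^3),\qquad u\in C^0([0,\infty),\cH^2)\cap L^2_\infty H^3,\\
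u_t\in C^0([0,\infty),L^2)\cap L^2_\infty\cH^1,\qquad q\in C^0([0,\infty),\underline H^1)\cap L^2_\infty H^2.
\end{gather*}
For all $t\ge0$,
\begin{gather}
\cE(t)+\mathfrak E(t)+\int_0^t(\cD+\mathfrak D)\dd\tau\lesssim\varepsilon^2,\label{main1}\\
\jt^3\|u(t)\|_2^2+\jt\|\eta_1(t)-\eta_1^\infty\|_2^2\lesssim\varepsilon^2,\label{main2}
\end{gather}
where $\eta_1^\infty\in H^2$ is a function of $y_2$ alone.
\end{thm}

\begin{rem}
This is \cite[Theorem 2.1]{JLZ}, except that \eqref{main2} is stated there with $L^2$ norms. The solution class in \cite{JLZ} also requires $\|\nabla\eta\|_2\le\gamma$, for a small constant $\gamma$ that makes $\zeta$ a diffeomorphism of $\overline\Omega$. Our solution meets this requirement by \eqref{main1}, and our uniqueness statement does not need it. The instability for $\kappa<\kappa_{\rm C}$ is a separate theorem of \cite{JLZ} and is not treated here.
\end{rem}

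We now describe the proof. For a pair $U=(\eta,p)$, with $u:=\eta_t$, let
\begin{align*}
\cE_0&:=\|\eta\|_3^2+\|u\|_2^2,&\cD_0&:=\|\pa_1\eta\|_2^2,\\
\cE_1&:=\|\pa_1\eta\|_2^2,&\cD_1&:=\|\pa_1^2\eta\|_1^2+\|u\|_3^2+\|u_t\|_1^2+\|p\|_2^2,\\
\cE_2&:=\|\pa_1^2\eta\|_1^2+\|u\|_1^2,&\cD_2&:=\|\pa_1^3\eta\|_0^2+\|\eta_2\|_1^2+\|u\|_{\underline1,2}^2+\|u_t\|_{\underline1,0}^2+\|p\|_{\underline1,1}^2.
\end{align*}
For $0<T\le\infty$, let $X_T$ be the Banach space of pairs such that $(\eta,u)$ is continuous in time with values in $\cH^3\times\cH^2$, $p\in L^2_T\underline H^2$, and
\[
\|U\|_{X_T}^2:=\sum_{j=0}^2\Big(\sup_{0\le t<T}\jt^j\cE_j+\int_0^T\jt^j\cD_j\dd t\Big)<\infty.
\]
The proof has three steps.

\emph{Linear estimate.} The $X_T$ norm of a solution to the linearized problem with force $F$ is bounded by the data and $\|\jt F\|_{L^2_TH^1}$. Since $m$ is not constant, the usual curl estimate produces a boundary integral with the factor $\br'\br''$, which is one of the obstacles in \cite{JLZ}. We avoid it by estimating an auxiliary unknown $\theta$, obtained by inverting the elliptic operator associated with \eqref{threshold}.

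\emph{Contraction.} Every nonlinear term contains a horizontal derivative. As a result, its squared $H^1$ norm is bounded by $\cE_0\cD_2+\cE_1\cD_1$, which is integrable against $\jt^2$. So \eqref{poly} can be solved directly in $X_\infty$, without a local theory or nonlinear curl estimates.

\emph{The weight $\jt^3$.} These estimates are not needed for existence. They follow afterwards from one energy identity, applied with $\pa_1^2$ and with $\pa_t$.

Several ingredients have earlier sources. The time weights and the use of the curl under the Navier condition come from \cite{JJ,JJZ}, and the $H^2$ rates in \eqref{main2} are those of the magnetic problem in \cite{JJZ}. The unknown $\theta$ is in the spirit of the effective flux of Hoff \cite{Hoff} and the effective velocity of Haspot \cite{Haspot}. Lagrangian contraction arguments with a divergence corrector appear in Danchin--Mucha \cite{DM} and, for Korteweg fluids, in Burtea--Charve \cite{BC}. No result of these papers is used below.

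Section \ref{sec:proof} contains the proof. The standard inequalities and Stokes estimates that it needs are collected in the Appendix.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We use Poincar\'e's inequalities \eqref{poincare} without further comment. We denote by $\cB$ the right inverse of the divergence from Lemma \ref{lem:ell}.

\subsection{Stabilizing estimates}

Let $\psi^\sharp$ be $\psi$ minus its average in $y_1$. Define
\begin{gather*}
Q(v,w):=\int(m\pa_1v\cdot\pa_1w-g\br'v_2w_2),\qquad
M(\psi,\varphi):=\int(m\nabla\psi\cdot\nabla\varphi-g\br'\psi^\sharp\varphi^\sharp),\\
\cM\psi:=-\dv(m\nabla\psi)-g\br'\psi^\sharp,
\end{gather*}
and write $Q(v):=Q(v,v)$, $M(\psi):=M(\psi,\psi)$.

\begin{lem}\label{lem:coer}
We have $M(\psi)\simeq\|\psi\|_1^2$ on $H^1_0$, and $\cM:H^2\cap H^1_0\to L^2$ is an isomorphism. Moreover,
\begin{align}
Q(v)&\simeq\|\pa_1v\|_0^2\simeq\|v_2\|_1^2&&\text{for }v\in\cH^1_\sigma,\label{Q1}\\
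Q(v)&\ge c\|\pa_1v\|_0^2-C\|\dv v\|_0^2&&\text{for }v\in\cH^1.\label{Q2}
\end{align}
\end{lem}

\begin{proof}
For $\psi\in C_c^\infty(\Omega)$, the field $(-\pa_1^{-1}\pa_2\psi^\sharp,\psi^\sharp)$ is admissible in \eqref{threshold} unless it vanishes. Since $\int m|\nabla\psi^\sharp|^2\le\int m|\nabla\psi|^2$, we get
\[
M(\psi)\ge\Big(1-\frac{\max\{\kappa_{\rm C},0\}}{\kappa}\Big)\int m|\nabla\psi|^2.
\]
Density, the Lax--Milgram lemma and elliptic regularity give the first two assertions.

If $v\in\cH^1_\sigma$, then $v_2=v_2^\sharp$ and $|\pa_1v|=|\nabla v_2|$. Thus $Q(v)=M(v_2)$, which gives \eqref{Q1}. For \eqref{Q2}, write $v=\xi+\cB\dv v$ with $\xi\in\cH^1_\sigma$, expand $Q(v)$, and use \eqref{Q1}, \eqref{B} and Young's inequality.
\end{proof}

\subsection{The linear estimate}

\begin{pro}\label{pro:lin}
Let $0<T\le\infty$, $(\xi^0,w^0)\in\cH^3_\sigma\times\cH^2_\sigma$, $\jt F\in L^2_TH^1$ and $\int F_1=0$. Then the problem
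\begin{equation}\label{lin}
\cL\xi+\nabla\pi=F,\qquad \dv\xi=0,\qquad (\xi,\xi_t)|_{t=0}=(\xi^0,w^0)
\end{equation}
has a unique solution in $X_T$, and, uniformly in $T$,
\[
\|(\xi,\pi)\|_{X_T}\lesssim\mathcal I:=\|\xi^0\|_3+\|w^0\|_2+\|\jt F\|_{L^2_TH^1}.
\]
\end{pro}

\begin{proof}
(1) \emph{Existence.} With $w:=\xi_t$, the equation is the Stokes system of Lemma \ref{lem:stokes} with force
\begin{equation}\label{f}
f=F+m\pa_1^2\xi+g\br'\xi_2\ev^2,\qquad \xi=\xi^0+\int_0^tw\dd\tau.
\end{equation}
On an interval of length $T_0$, the affine map $w\mapsto f$ has Lipschitz constant at most $CT_0$ from $L^2_{T_0}H^3$ to $L^2_{T_0}H^1$. Lemma \ref{lem:stokes} and the contraction principle thus give a unique solution on intervals of a fixed length, and hence on every bounded interval.

It remains to prove the estimate. The coefficients do not depend on $y_1$. By Fourier truncation we may therefore assume that the solution has finitely many horizontal modes, so that it is smooth in $y_1$.

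(2) \emph{Tangential estimate.} Put $V:=\pa_1^2\xi$, $W:=\pa_1^2w$, and, for a small fixed $\lambda>0$,
\begin{align*}
\Theta_2&:=\|\sqrt{\br}W\|_0^2+Q(V)+\lambda\mu\|\nabla V\|_0^2+2\lambda\int\br W\cdot V\simeq\|V\|_1^2+\|W\|_0^2,\\
\Theta_3&:=\|\pa_1V\|_0^2+\|W\|_1^2.
\end{align*}
Apply $\pa_1^2$ to \eqref{lin} and test with $W+\lambda V$:
\[
\tfrac12\Theta_2'+\mu\|\nabla W\|_0^2-\lambda\|\sqrt{\br}W\|_0^2+\lambda Q(V)=-\int\pa_1F\cdot\pa_1(W+\lambda V).
\]
By \eqref{Q1} and Young's inequality,
\begin{equation}\label{T2}
\Theta_2'+c\Theta_3\le C\|F\|_1^2.
\end{equation}

(3) \emph{Normal estimates.} Let $\omega:=\curl\xi\in H^2\cap H^1_0$, and define $\theta\in H^2\cap H^1_0$ by
\begin{equation}\label{theta}
\cM\theta=\curl(\br w)-\mu\Delta\omega.
\end{equation}
Since $\dv\xi=0$, we have
\[
\Delta\xi_2=\pa_1\omega,\qquad \curl(m\pa_1^2\xi+g\br'\xi_2\ev^2)=-\cM\pa_1\xi_2.
\]
Taking the curl of \eqref{lin} and applying $\cM^{-1}$ therefore gives
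\begin{equation}\label{thetaeq}
\theta_t+\pa_1\xi_2=\Gamma:=\cM^{-1}\curl F,\qquad \|\Gamma\|_2\lesssim\|F\|_1.
\end{equation}
Set $\Theta_0:=\|\Delta\theta\|_0^2$ and $\Theta_1:=M(\pa_1\theta)$. The functions $\theta$, $\omega$ and $\xi_2$ all vanish on $\pa\Omega$, so no boundary terms occur in the following two computations. By \eqref{theta} and \eqref{thetaeq},
\begin{align*}
\tfrac12\Theta_0'-\int\Delta\Gamma\,\Delta\theta&=-\int\pa_1^2\omega\,\Delta\theta=-\int\Delta\omega\,\pa_1^2\theta\\
&=-\frac1\mu\Theta_1+\frac1\mu\int\curl(\br\pa_1w)\,\pa_1\theta,\\
\tfrac12\Theta_1'-M(\pa_1\Gamma,\pa_1\theta)&=-\int\cM\pa_1\theta\;\pa_1^2\xi_2\\
&=-\mu\|\pa_1^2\omega\|_0^2-\int\curl(\br\pa_1w)\,\pa_1^2\xi_2.
\end{align*}
We have $\|\pa_1w\|_1^2+\|\pa_1^2\xi\|_0^2\lesssim\Theta_3$, and \eqref{divcurl} gives $\Theta_2\lesssim\|\pa_1^2\omega\|_0^2+\Theta_3$. Hence
\begin{equation}\label{T01}
\Theta_j'+c\Theta_{j+1}\le C\Theta_3+C\|F\|_1\Theta_j^{1/2},\qquad j=0,1.
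\end{equation}

(4) \emph{Time weights.} Take the same $c$ in \eqref{T2} and \eqref{T01}. Let $\alpha:=c/4$, $s:=t+t_0$ and
\[
\Theta:=\Theta_0+\alpha s\Theta_1+\alpha^2s^2\Theta_2.
\]
Differentiating the weights produces $\alpha\Theta_1+2\alpha^2s\Theta_2$, which is absorbed by $c\Theta_1+c\alpha s\Theta_2$. Fix $t_0\ge1$ so large that $C(1+\alpha s)\le c\alpha^2s^2/2$ for all $t\geq0$. Young's inequality for the term $s\|F\|_1\Theta_1^{1/2}$ then gives
\[
\Theta'+\tfrac c2\big(\Theta_1+\alpha s\Theta_2+\alpha^2s^2\Theta_3\big)\lesssim\|F\|_1\Theta^{1/2}+\jt^2\|F\|_1^2.
\]
Since $\Theta(0)\lesssim\mathcal I^2$ and $\int_0^T\|F\|_1\dd t\le\mathcal I$, integration yields
\begin{equation}\label{Tall}
\sum_{j=0}^2\Big(\sup_{t<T}\jt^j\Theta_j+\int_0^T\jt^j\Theta_{j+1}\dd t\Big)\lesssim\mathcal I^2.
\end{equation}

(5) \emph{Conclusion.} By \eqref{Q1}, $\|\xi_2\|_1^2\lesssim\Theta_3$, and the force \eqref{f} satisfies
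\[
\|f\|_1^2\lesssim\|F\|_1^2+\Theta_2,\qquad \|f\|_{\underline1,0}^2\lesssim\|F\|_1^2+\Theta_3.
\]
Thus \eqref{Tall} and Lemma \ref{lem:stokes}, with $(i,k,n)=(0,1,1)$, $(0,0,2)$ and $(1,0,2)$, bound all terms of the $X_T$ norm that involve $w$ or $\pi$. Next, \eqref{theta} and \eqref{divcurl} give
\[
\|\xi\|_3^2\lesssim\|\Delta\omega\|_0^2\lesssim\Theta_0+\|w\|_1^2,\qquad
\|\pa_1\xi\|_2^2\lesssim\|\nabla\pa_1\omega\|_0^2\lesssim\Theta_1+\Theta_2.
\]
For the last inequality, apply $\pa_1$ to \eqref{theta} and test with $\pa_1\omega$. The remaining terms of the norm are bounded directly by \eqref{Tall}.
\end{proof}

\subsection{Nonlinear estimates}

Let $U=(\eta,p)\in X_T$. Since $d(\eta)=\pa_1(\eta_2\pa_2\eta_1)-\pa_2(\eta_2\pa_1\eta_1)$ has zero mean, we may define
\[
Z(\eta):=\cB d(\eta),\qquad F(U):=\cN(\eta,p)-\cL Z(\eta).
\]
We have $\int F_1(U)=0$. Indeed, $(\cL Z)_1$ and $\cR_1$ are $y_1$-derivatives. The rest of $\cN_1$ is a divergence whose boundary flux vanishes by \eqref{bdry} and $\pa_2u_1|_{\pa\Omega}=0$.

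\begin{lem}\label{lem:nonlin}
For $U=(\eta,p)$ and $\tilde U=(\tilde\eta,\tilde p)$ in the unit ball of $X_T$, uniformly in $T$,
\[
\|\jt(F(U)-F(\tilde U))\|_{L^2_TH^1}+\|(Z(\eta)-Z(\tilde\eta),0)\|_{X_T}\lesssim(\|U\|_{X_T}+\|\tilde U\|_{X_T})\|U-\tilde U\|_{X_T}.
\]
\end{lem}

\begin{proof}
First take $\tilde U=0$. Put $\tilde a:=a-\mathbb I$. Since $a_{22}=|\pa_1\zeta|^2$, the product estimates \eqref{product} give $\|\tilde a\|_2\lesssim\|\eta\|_3$ and $\|\tilde a_{22}\|_2+\|\pa_1\tilde a\|_1\lesssim\|\pa_1\eta\|_2$. Write
\begin{align*}
(\Delta_\cA-\Delta)u&=\pa_k(\tilde a_{k1}\pa_1u)+\tilde a_{12}\pa_1\pa_2u+\pa_1\tilde a_{12}\,\pa_2u+\pa_2(\tilde a_{22}\pa_2u),\\
(\nabla_\cA-\nabla)p&=\pa_1\eta^\perp\pa_2p-\pa_2\eta^\perp\pa_1p.
\end{align*}
Then \eqref{product} yields
\[
\|\cN\|_1\lesssim\|\eta\|_3\big(\|\pa_1u\|_2+\|\pa_1p\|_1+\|\eta_2\|_1\big)+\|\pa_1\eta\|_2\big(\|u\|_3+\|p\|_2\big).
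\]
Each term of $d=d(\eta)$ has the form $\pa_1\eta_i\pa_2\eta_j$. So \eqref{product} also gives
\begin{align}
\|d\|_k&\lesssim\|\eta\|_3\|\pa_1\eta\|_k\quad(k\le2),\qquad \|d_t\|_k\lesssim\|\eta\|_3\|u\|_{k+1}\quad(k\le1),\label{d1}\\
\|Dd\|_0&\lesssim\|\eta\|_3\|\pa_1D\eta\|_0+\|\pa_1\eta\|_2\|D\eta\|_1\quad(D=\pa_1^2,\ \pa_t),\label{d2}\\
\|d_t\|_2&\lesssim\|\eta\|_3\|\pa_1u\|_2+\|\pa_1\eta\|_2\|u\|_3,\nonumber\\
\|d_{tt}\|_0&\lesssim\|\eta\|_3\|\pa_1u_t\|_0+\|\pa_1\eta\|_2\|u_t\|_1+\|u\|_2^2.\nonumber
\end{align}
Evaluate the functionals at $(Z,0)$ and use \eqref{B}. We obtain $\cE_j(Z)\lesssim\cE_0\cE_j$ for $j=0,1,2$, and
\begin{align*}
\|F(U)\|_1^2+\cD_1(Z)+\cD_2(Z)&\lesssim\|\cN\|_1^2+\|d\|_0^2+\|\pa_1^2d\|_0^2+\|d_t\|_2^2+\|d_{tt}\|_0^2\\
&\lesssim\cE_0\cD_2+\cE_1\cD_1.
\end{align*}
Since $\cD_0=\cE_1$ and $\int_0^T\jt^2(\cE_0\cD_2+\cE_1\cD_1)\dd t\lesssim\|U\|_{X_T}^4$, the case $\tilde U=0$ follows.

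The maps $F$ and $Z$ are sums of bilinear and trilinear expressions in $U$. The bounds above use only Leibniz's rule and \eqref{product}, with one norm for each factor. They therefore hold when the factors come from different elements of $X_T$, and the general case follows by telescoping.
\end{proof}

\subsection{Existence and uniqueness}

Set $\xi^0:=\eta^0-\cB\dv\eta^0\in\cH^3_\sigma$ and $w^0:=u^0-\cB\dv u^0\in\cH^2_\sigma$. For $U=(\eta,p)\in X_T$, let $(\xi,\pi)$ solve \eqref{lin} with $F=F(U)$, and define
\[
\Phi(U):=(\xi+Z(\eta),\pi).
\]
By Proposition \ref{pro:lin} and Lemma \ref{lem:nonlin}, there is $C_0$, independent of $T$, such that on the unit ball of $X_T$,
\begin{equation}\label{contr}
\begin{aligned}
\|\Phi(U)\|_{X_T}&\le C_0(\varepsilon+\|U\|_{X_T}^2),\\
\|\Phi(U)-\Phi(\tilde U)\|_{X_T}&\le C_0(\|U\|_{X_T}+\|\tilde U\|_{X_T})\|U-\tilde U\|_{X_T}.
\end{aligned}
\end{equation}
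For small $\delta$, the map $\Phi$ is thus a contraction of the closed ball of radius $2C_0\varepsilon$ in $X_\infty$. Its fixed point $U=(\eta,p)$ solves \eqref{poly} and satisfies
\begin{equation}\label{core}
\cE_j(t)\lesssim\varepsilon^2\jt^{-j},\qquad \int_0^\infty\jt^j\cD_j\dd t\lesssim\varepsilon^2,\qquad j=0,1,2.
\end{equation}

The initial data are attained. Both $\eta(0)$ and $\eta^0$ solve $v=\xi^0+\cB d(v)$, so $\|\eta(0)-\eta^0\|_3\lesssim\varepsilon\|\eta(0)-\eta^0\|_3$ and they coincide. Then both $u(0)$ and $u^0$ solve $v=w^0+\cB(\dv v-\dv_{\cA^0}v)$, and they coincide for the same reason.

For small $\delta$ we have $\pa_2\zeta_2>0$, hence $0\le\zeta_2\le h$. By Lemma \ref{lem:force}, we obtain a solution of \eqref{TCRT} on taking for $q$ the function $p+\Pi$ minus its mean. The remaining regularity is checked in the next two subsections.

Now consider any solution in the class of Theorem \ref{thm}. Its function $\Pi$ is continuous in time with values in $H^2$. By Lemma \ref{lem:force} and uniqueness for \eqref{lin}, the solution therefore gives a fixed point $\tilde U$ of $\Phi$ in $X_T$ for every finite $T$. The function $x(T):=\|\tilde U\|_{X_T}$ is continuous, $x(0+)\lesssim\varepsilon$, and $x\le C_0(\varepsilon+x^2)$ whenever $x\le1$. For small $\delta$ this forces $x(T)\le2C_0\varepsilon$ for all $T$. Then \eqref{contr} gives $\tilde U=U$.

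\subsection{Decay-in-time estimates with weight $\jt^3$}

In this subsection $D$ stands for either $\pa_1^2$ or $\pa_t$, so that $\cE_2=\sum_D\|D\eta\|_1^2$. Let
\[
Y^2:=\sum_D\big(\|Du\|_0^2+\|\pa_1D\eta\|_0^2\big)\lesssim\cD_2,\qquad r:=\pa_t\cA_{ik}\,\pa_ku_i=2\det\nabla u.
\]

\begin{lem}\label{lem:Y}
We have $u_t\in C^0([0,\infty),L^2)$, $p\in C^0([0,\infty),H^1)$, and, for small $\delta$,
\begin{equation}\label{Y}
\|u\|_2+\|p\|_1+\|\eta_2\|_1\lesssim Y\lesssim\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
Write the momentum equation as $\br u_t+\nabla_\cA p=f$. Here $f$ is continuous in time with values in $L^2$, as is $r$, and $\|f\|_0+\|r\|_0\lesssim\varepsilon$. Since $\dv_\cA u_t=-r$, testing with $\br^{-1}\nabla_\cA\varphi$ and using \eqref{bdry} gives
\[
\int\br^{-1}\nabla_\cA p\cdot\nabla_\cA\varphi=\int\br^{-1}f\cdot\nabla_\cA\varphi-\int r\varphi\qquad\text{for all }\varphi\in H^1.
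\]
The form on the left is uniformly coercive on $\underline H^1$, and its coefficients are continuous in time with values in $L^\infty$. Thus $p$ is continuous in $H^1$, $u_t$ is continuous in $L^2$, and $\|p\|_1+\|u_t\|_0\lesssim\varepsilon$. In particular $Y\lesssim\varepsilon$.

From $\pa_2\eta_2=d-\pa_1\eta_1$ and \eqref{d1},
\begin{equation}\label{eta2}
\|\eta_2\|_{k+1}\lesssim\|\pa_1\eta\|_k,\qquad k=0,1,2.
\end{equation}
Hence $\|\eta_2\|_1\lesssim Y$. Finally, \eqref{stat}, \eqref{poly} and \eqref{d1} give
\[
\|u\|_2+\|p\|_1\lesssim Y+\|\cN\|_0+\|d_t\|_1\lesssim Y+\varepsilon(\|u\|_2+\|p\|_1),
\]
and the last term is absorbed.
\end{proof}

\begin{pro}\label{pro:top}
For small $\delta$,
\begin{equation}\label{top}
\sup_{t\ge0}\jt^3Y^2+\int_0^\infty\jt^3\big(\|\pa_1^2u\|_1^2+\|u_t\|_1^2\big)\dd t\lesssim\varepsilon^2.
\end{equation}
\end{pro}

\begin{proof}
(1) \emph{The energy identity.} By \eqref{poly} and \eqref{bdry}, for all $v\in\cH^1$,
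\begin{equation}\label{weak}
\int\br u_t\cdot v+Q(\eta,v)+\int(\mu a_{kl}\pa_lu_i-\cA_{ik}p)\pa_kv_i=\int\cR\cdot v.
\end{equation}
Define
\[
S^D_{ik}:=\mu[D,a_{kl}]\pa_lu_i-[D,\cA_{ik}]p,\qquad r^D:=[D,\cA_{ik}]\pa_ku_i=-\dv_\cA Du.
\]
Note that $r^{\pa_t}=r$. Applying $D$ to the equation and testing with $Du$ gives
\begin{equation}\label{ident}
\frac12\ddt\big(\|\sqrt{\br}Du\|_0^2+Q(D\eta)\big)+\mu\|\nabla_\cA Du\|_0^2=\int\big(D\cR\cdot Du-S^D:\nabla Du-r^DDp\big),
\end{equation}
where, for $D=\pa_t$, the term $\int rp_t$ means $\ddt\int rp-\int r_tp$.

We justify \eqref{ident} in time-integrated form. For $D=\pa_1^2$, insert in \eqref{weak} a horizontal Fourier truncation of $\pa_1^4u$, integrate by parts twice in $y_1$, and remove the truncation. This is allowed because $a\nabla u$, $\cA p$ and $\nabla u$ lie in $L^2_\infty H^2$.

For $D=\pa_t$, use instead the forward difference quotient $D_\tau$, for which $[D_\tau,b]f=(D_\tau b)f(\cdot+\tau)$. We have $D_\tau p=\pa_tp^\tau$ with $p^\tau(t):=\tau^{-1}\int_t^{t+\tau}p$, so the pressure term can be integrated by parts in time. By Lemma \ref{lem:Y}, as $\tau\to0$ the following convergences hold on bounded time intervals:
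\begin{itemize}
\item $D_\tau u\to u_t$ in $C^0L^2\cap L^2H^1$, $D_\tau\eta\to u$ in $C^0H^2$, and $p^\tau\to p$ in $C^0H^1$;
\item $(S^{D_\tau},r^{D_\tau},D_\tau\cR)\to(S^{\pa_t},r,\cR_t)$ in $C^0L^2$, and $\pa_tr^{D_\tau}\to r_t$ in $L^2L^{4/3}$.
\end{itemize}
These suffice to pass to the limit in every term.

(2) \emph{The right-hand side.} By \eqref{comm}, $\|D\cA\|_0+\|Da\|_0\lesssim\|D\eta\|_1\le\cE_2^{1/2}$. Using \eqref{comm} again, together with \eqref{eta2}, we get
\begin{align*}
\|S^D\|_0+\|r^D\|_0&\lesssim\|D\eta\|_1\|(\nabla u,p)\|_{\underline1,1}\lesssim(\cE_2\cD_2)^{1/2},\\
\|D\cR\|_0&\lesssim\|\eta_2\|_{\underline1,1}\|\pa_1D\eta\|_0+\|D\eta\|_0\|\pa_1\eta\|_{\underline1,1}\lesssim(\cE_2\cD_2)^{1/2}.
\end{align*}
For the pressure terms, $\|\pa_1^2p\|_0\le\cD_2^{1/2}$ and
\[
\Big|\int r_tp\Big|\lesssim\|p\|_{L^\infty}\|u\|_1\|u_t\|_1\lesssim(\cE_2\cD_2)^{1/2}\|u_t\|_1.
\]
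Set
\[
\mathcal G:=\sum_D\big(\|\sqrt{\br}Du\|_0^2+Q(D\eta)\big)+2\int rp.
\]
We add the two identities \eqref{ident} and use $\|\nabla_\cA Du\|_0\simeq\|Du\|_1$, Young's inequality and \eqref{core}. The result is
\begin{equation}\label{G1}
\mathcal G'+c\sum_D\|Du\|_1^2\lesssim\cE_2^{1/2}\cD_2\lesssim\jt^{-1}\cD_2.
\end{equation}

(3) \emph{Integration.} By \eqref{Y}, $|\int rp|\lesssim\|p\|_1\|u\|_2^2\lesssim\varepsilon Y^2$. Since $\dv D\eta=Dd$, the estimates \eqref{Q2}, \eqref{d2} and \eqref{Y} give, for small $\delta$,
\begin{equation}\label{G2}
cY^2-C\cE_1\cE_2\le\mathcal G\le CY^2.
\end{equation}
In particular $\mathcal G\le C\cD_2$ and $\mathcal G(0)\le C\varepsilon^2$. Hence \eqref{G1} implies
\[
(\jt^3\mathcal G)'+c\jt^3\sum_D\|Du\|_1^2\le C\jt^2\cD_2.
\]
Integrate this, and use \eqref{core}, \eqref{G2} and $\jt^3\cE_1\cE_2\lesssim\varepsilon^4$ to obtain \eqref{top}.
\end{proof}

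\subsection{Completion of the proof}

It remains to express these bounds in terms of $\cE,\cD,\mathfrak E,\mathfrak D$. From $\pa_2\eta_2=d-\pa_1\eta_1$, \eqref{product}, \eqref{d1} and \eqref{d2},
\[
\|\pa_2\eta_2\|_{\underline1,1}\lesssim\|\pa_1^2\eta\|_1+\|\pa_1\eta\|_2^2,\qquad
\|\pa_2\eta_2\|_{\underline2,0}\lesssim\|\pa_1^3\eta\|_0+\|\pa_1\eta\|_2\|\pa_1^2\eta\|_1.
\]
By \eqref{Pi} and \eqref{profile}, $\Pi=\eta_2\,\beta(y_2,\eta_2)-m(2\pa_1\eta_1+|\pa_1\eta|^2)$ for a $C^3$ function $\beta$. Thus $\Pi$ is continuous in time with values in $H^2$, and \eqref{product} and \eqref{eta2} give
\[
\|\Pi\|_2\lesssim\|\pa_1\eta\|_2,\qquad \|\Pi\|_{\underline1,1}\lesssim\|\pa_1^2\eta\|_1.
\]
So $q$ has the asserted regularity. Combining these inequalities with \eqref{Y} and \eqref{eta2}, we find
\begin{align*}
\cE&\lesssim\cE_0+Y^2,\qquad \cD\lesssim\cD_0+\cD_1,\\
\mathfrak E&\lesssim\jt\cE_1+\jt^2(\cE_2+\cE_1^2)+\jt^3(Y^2+\cE_1\cE_2),\\
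\mathfrak D&\lesssim\jt(\cD_1+\cE_1\cD_0)+\jt^2(\cD_2+\cE_1\cD_1)+\jt^3\big(\|\pa_1^2u\|_1^2+\|u_t\|_1^2\big).
\end{align*}
Now \eqref{main1} follows from \eqref{core} and \eqref{top}.

Finally, \eqref{Y} and \eqref{top} give $\|u\|_2\lesssim\varepsilon\jt^{-3/2}$. Hence $\eta(t)$ converges in $H^2$ to some $\eta^\infty$, and $\|\eta(t)-\eta^\infty\|_2\lesssim\varepsilon\jt^{-1/2}$. Since $\cE_1\to0$, we have $\pa_1\eta^\infty=0$. This proves \eqref{main2} and completes the proof of Theorem \ref{thm}.\hfill$\Box$

\appendix
\section{Analysis tools}

The facts below are standard. We include short proofs in the form needed above.

\begin{lem}\label{lem:ineq}
For $k=0,1,2$, $v\in\cH^1$ and $D\in\{\pa_1^2,\pa_t\}$,
\begin{gather}
\|bf\|_k\lesssim\|b\|_2\|f\|_k,\qquad \|bf\|_0\lesssim\|b\|_1\|f\|_1,\label{product}\\
\|\pa_1f\|_k\lesssim\|\pa_1^2f\|_k,\qquad \|v_i\|_1\lesssim\|\nabla v_i\|_0\quad(i=1,2),\label{poincare}\\
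\|f\|_{L^\infty}\lesssim\|f\|_{\underline1,1},\qquad \|[D,b]f\|_0\lesssim\|Db\|_0\|f\|_{\underline1,1}.\label{comm}
\end{gather}
\end{lem}

\begin{proof}
The first two lines are the usual Sobolev and Poincar\'e inequalities. The $L^\infty$ bound is the one-dimensional embedding $H^1\subset L^\infty$ applied in each variable, and it settles the case $D=\pa_t$. For $D=\pa_1^2$, the commutator is $f\pa_1^2b+2\pa_1b\,\pa_1f$, and
\[
\|\pa_1b\,\pa_1f\|_0\le\|\pa_1b\|_{L^2_{y_2}L^\infty_{y_1}}\|\pa_1f\|_{L^\infty_{y_2}L^2_{y_1}}\lesssim\|\pa_1^2b\|_0\|\pa_1f\|_1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ell}
Let $k=0,1,2$. For $\varphi\in\underline H^k$, put $\cB\varphi:=\nabla\chi$, where $\Delta\chi=\varphi$ and $\pa_2\chi|_{\pa\Omega}=0$. Then $\cB\varphi\in\cH^{k+1}$, $\cB$ commutes with $\pa_1$, and
\begin{equation}\label{B}
\dv\cB\varphi=\varphi,\qquad \|\cB\varphi\|_{k+1}\lesssim\|\varphi\|_k.
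\end{equation}
Moreover,
\begin{align}
\|v\|_{k+1}&\lesssim\|\curl v\|_k+\|\dv v\|_k&&\text{for }v\in\cH^{k+1},\label{divcurl}\\
\|v\|_2+\|\pi\|_1&\lesssim\|\nabla\pi-\mu\Delta v\|_0+\|\dv v\|_1&&\text{for }(v,\pi)\in\cH^2\times\underline H^1.\label{stat}
\end{align}
\end{lem}

\begin{proof}
The estimate \eqref{B} is elliptic regularity for the Neumann problem. The conditions defining $\cH^{k+1}$ follow from $\pa_2\chi|_{\pa\Omega}=0$ and periodicity.

If $v_2|_{\pa\Omega}=0$, then $\|\nabla v\|_0^2=\|\curl v\|_0^2+\|\dv v\|_0^2$. Apply this to $\pa_1^jv$, and recover normal derivatives from $\pa_2v_1=\pa_1v_2-\curl v$ and $\pa_2v_2=\dv v-\pa_1v_1$. This gives \eqref{divcurl}.

For $v\in\cH^2$ we have $\curl v\in H^1_0$. So the two terms in
\[
\nabla\pi-\mu\Delta v=\nabla(\pi-\mu\dv v)-\mu\nabla^\perp\curl v
\]
are orthogonal in $L^2$, and \eqref{stat} follows from \eqref{divcurl}.
\end{proof}

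\begin{lem}\label{lem:stokes}
Let $T<\infty$, $w^0\in\cH^2_\sigma$, $f\in L^2_TH^1$ and $\int f_1=0$. The problem
\[
\br w_t-\mu\Delta w+\nabla\pi=f,\qquad w|_{t=0}=w^0
\]
has a unique solution with $w\in C^0([0,T],\cH^2_\sigma)\cap L^2_TH^3$, $w_t\in L^2_TH^1$ and $\pi\in L^2_T\underline H^2$. For integers $i,k\ge0$ with $i+k\le1$ and $n=0,1,2$, uniformly in $T$,
\begin{multline*}
\sup_{t\le T}\jt^n\|\pa_1^iw\|_{k+1}^2+\int_0^T\jt^n\big(\|\pa_1^iw\|_{k+2}^2+\|\pa_1^iw_t\|_k^2+\|\pa_1^i\pi\|_{k+1}^2\big)\dd t\\
\lesssim\|w^0\|_2^2+\int_0^T\jt^n\|\pa_1^if\|_k^2\dd t.
\end{multline*}
\end{lem}

\begin{proof}
We use Galerkin approximation in the spaces spanned by $\ev^1$ and the real and imaginary parts of
\[
\nabla^\perp\big(e^{\mathrm i\nu y_1/L}\sin(j\pi y_2/h)\big),\qquad |\nu|\le N,\quad 1\le j\le N.
\]
Reflect first components evenly and second components oddly across $\pa\Omega$. Fourier series then show that these fields are complete among solenoidal fields tangent to $\pa\Omega$, and that the projections of $w^0$ converge in $H^2$. We add a multiple of $\ev^1$ to the projected data so that $\int\br w_1=0$. Testing with $\ev^1$ shows that this condition persists.

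The Galerkin spaces are invariant under $\Delta$ and $\pa_1$. Their elements satisfy $\curl v|_{\pa\Omega}=0$ and $\Delta v=\nabla^\perp\curl v$, so that $-\int f\cdot\Delta v=\int\curl f\,\curl v$. Test with $w_t$ and $\Delta w$, and then with $\Delta w_t$ and $\Delta^2w$. Using \eqref{divcurl}, we get
\begin{align*}
\ddt\|\nabla w\|_0^2+c(\|w_t\|_0^2+\|w\|_2^2)&\lesssim\|f\|_0^2,\\
\ddt\|\Delta w\|_0^2+c(\|w_t\|_1^2+\|w\|_3^2)&\lesssim\|f\|_1^2+\|w_t\|_0^2.
\end{align*}
Hence for $k=0,1$ there is $E_k\simeq\|w\|_{k+1}^2$ with $E_k'+c(\|w_t\|_k^2+\|w\|_{k+2}^2)\lesssim\|f\|_k^2$. The inequality for $k=0$ also applies to $\pa_1w$, with force $\pa_1f$. Multiply by $(t+t_0)^n$, with $t_0$ large enough to absorb the derivative of the weight, and integrate.

Letting $N\to\infty$ gives $w$ and its estimates. The Helmholtz decomposition gives $\pi$, and its bounds follow from the equation. Continuity in time follows from the embedding $L^2_TH^3\cap H^1(0,T;H^1)\subset C^0([0,T],H^2)$. Uniqueness follows by testing the difference of two solutions with itself.
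\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDGS} D. Bresch, B. Desjardins, M. Gisclon, R. Sart, Instability results related to compressible Korteweg system, Ann. Univ. Ferrara 54 (2008) 11--36.

\bibitem{BC} C. Burtea, F. Charve, Lagrangian methods for a general inhomogeneous incompressible Navier--Stokes--Korteweg system with variable capillarity and viscosity coefficients, SIAM J. Math. Anal. 49 (2017); arXiv:1611.00989.

\bibitem{CHZ} Y. Cai, B. Han, N. Zhao, Global nonlinear stability of the 2D incompressible viscous non-resistive MHD under sheared magnetic field, arXiv:2606.29160.

\bibitem{DM} R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, Comm. Pure Appl. Math. 65 (2012) 1458--1480.

\bibitem{Haspot} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011) 427--460.

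\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995) 215--254.

\bibitem{JJ} F. Jiang, S. Jiang, Asymptotic behaviors of global solutions to the two-dimensional non-resistive MHD equations with large initial perturbations, arXiv:2102.06861.

\bibitem{JJZ} F. Jiang, S. Jiang, Y. Zhao, On inhibition of the Rayleigh--Taylor instability by a horizontal magnetic field in 2D non-resistive MHD fluids: the viscous case, CSIAM Trans. Appl. Math. 4 (2023) 451--514; arXiv:2202.13731.

\bibitem{JLZ} F. Jiang, F. Li, Z. Zhang, On stability and instability of gravity driven Navier--Stokes--Korteweg model in two dimensions, arXiv:2302.01013.

\bibitem{JLW} F. Jiang, P. Li, J. Wang, Asymptotical behavior of global solutions of the Navier--Stokes--Korteweg equations with respect to capillarity number at infinity, arXiv:2501.18902.

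\bibitem{JZZ} F. Jiang, Y. Zhang, Z. Zhang, On the inhibition of Rayleigh--Taylor instability by capillarity in the Navier--Stokes--Korteweg model, arXiv:2402.07201.

\bibitem{LZ} F. Li, Z. Zhang, Stabilizing effect of capillarity in the Rayleigh--Taylor problem to the viscous incompressible capillary fluids, SIAM J. Math. Anal. 55 (2023) 3287--3315.

\bibitem{LXZ} F. Lin, L. Xu, P. Zhang, Global small solutions of 2-D incompressible MHD system, J. Differential Equations 259 (2015) 5440--5485; arXiv:1302.5877.

\end{thebibliography}
\end{document}
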